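\documentstyle{aipproc}

\begin{document}

\title{The Innermost Stable Circular Orbit in Bowen-York Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Circular orbits of binary black holes can be found from turning points of the energy of Bowen-York initial data. The resulting innermost stable circular orbit (ISCO) lies at a much higher frequency than post-Newtonian theory predicts. We prove that, for puncture data, the two approaches construct different sequences, and that these separate already at first post-Newtonian order. The binding energies differ by $c\,(1-3\nu)\mu/j^4$, where $\mu$ is the reduced mass, $\nu$ the symmetric mass ratio and $j$ the dimensionless angular momentum. We obtain $c$ in closed form, both at fixed puncture masses, where $c=3647/82500$, and at fixed horizon areas. We also derive the exact test-mass limit at fixed puncture masses, and prove that it has stable orbits at $j=3.4$, below the Schwarzschild limit $\sqrt{12}$. Finally, we construct a black hole mass that removes both errors.
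\end{abstract}

\section*{Introduction}

Merging black holes are now observed routinely in gravitational waves. The ISCO marks the end of their slow inspiral, and has long served as a benchmark for approximate solutions of the two-body problem. Many numerical simulations start from the conformally flat data of Bowen and York~\cite{by80}, in the puncture form of~\cite{bb97}.

In these data, circular orbits can be located by minimizing the energy at fixed angular momentum and fixed black hole masses~\cite{c94,b00}. For equal masses this gives an ISCO at $M\Omega\approx0.18$, about twice the post-Newtonian (PN) value of~\cite{djs00}. Baumgarte~\cite{b01} argued that neither tides nor the 2PN effect of conformal flatness explains the gap. He speculated that the two approaches keep different masses fixed, and so follow physically distinct sequences.

Later work has mostly avoided this question by changing the method. Thin-sandwich data agree much better with PN theory~\cite{ggb02,dgg02,b02,ccgp06}, and the ISCO of general relativity has been computed to first order in the mass ratio~\cite{bs09} and to 4PN order~\cite{bll}. For Bowen-York data, the evidence is numerical. A single boosted hole carries excess energy~\cite{cy90,gkp02}, which scales with the fourth power of its momentum~\cite{dbp06}. Pfeiffer~\cite{p03} found too tightly bound orbits at small mass ratios, and proposed this excess as the cause. The analytical treatment of the binary in~\cite{dbp06} stops at Newtonian order, where no discrepancy appears.

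In this article we settle Baumgarte's conjecture for nonspinning puncture data. We first illustrate the mechanism in a model problem. We then bound the energy of a single hole for all momenta, and compute its excess to fourth order. Next we reduce the energy of a binary to that of single holes, with an error estimate that is uniform in the mass ratio. This yields the 1PN discrepancy, eq.~(\ref{main}), the displacement of the ISCO, eq.~(\ref{isco}), and a corrected mass, eq.~(\ref{mstar}). We use geometrized units.

\section*{The ISCO in a simple model problem}

Consider a body of small mass $M_2$ at areal radius $R$ from a Schwarzschild black hole of mass $M_1$. Suppose that a static observer assigns it the energy $M_2\,e(p)$ when its momentum is $M_2\,p$. For angular momentum $J=jM_1M_2$ and no radial motion, the energy per unit mass at infinity is
\begin{equation}\label{model}
{\cal V}=\left(1-\frac{2M_1}{R}\right)^{1/2}e(p)
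=\left(1-\frac{2p}{j}\right)^{1/2}e(p),\qquad p=\frac{jM_1}{R}.
\end{equation}
Circular orbits are extrema of ${\cal V}$ at fixed $j$, and the ISCO is the minimum of $j$ along them. The two conditions are
\begin{equation}\label{circ}
j=2p+\frac{e}{e'},\qquad e\,e''=3\,e'^2 ,
\end{equation}
and the frequency is $\Omega=(1-2M_1/R)^{1/2}e'/R$.

The correct relation $e=(1+p^2)^{1/2}$ gives $j=\sqrt{12}$ and $M_1\Omega=0.068$ at the ISCO. The Newtonian relation $e=1+p^2/2$, which first differs at order $p^4$, gives $j=\sqrt{10}$ and $M_1\Omega=0.098$. A small error in the energy of one moving body can therefore shift the ISCO considerably. This is the mechanism suggested in~\cite{p03}. We will see that eq.~(\ref{model}) holds exactly for puncture data in the test-mass limit, with a function $e$ that we now determine.

\section*{A single boosted black hole}

\subsection*{Puncture data}

The spatial metric is $\psi^4\delta_{ij}$ and the extrinsic curvature is $\psi^{-2}A_{ij}$. A hole at ${\bf C}_a$ with momentum ${\bf P}$ contributes
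\begin{equation}
A_a^{ij}=\frac{3}{2r_a^2}\left[P^in^j+P^jn^i-(\delta^{ij}-n^in^j)\,{\bf P}\cdot{\bf n}\right]
\end{equation}
to $A^{ij}$, where $r_a=|{\bf x}-{\bf C}_a|$ and ${\bf n}=\nabla r_a$. The Hamiltonian constraint is
\begin{equation}\label{ham}
\nabla^2\psi=-\frac18A^2\psi^{-7},\qquad \psi=1+\sum_a\frac{m_a}{2r_a}+u ,
\end{equation}
with bare masses $m_a>0$. There is a unique continuous solution $u\ge0$ that vanishes at infinity~\cite{bb97}. The linearized operator has the form $-\nabla^2+V$ with $V\ge0$ and is invertible, so $u$ depends smoothly on the bare masses and on $P^2$. The ADM energy and the {\em puncture masses} are
\begin{equation}\label{masses}
E=\sum_am_a+\frac1{16\pi}\int A^2\psi^{-7}d^3x,\qquad
M_a=m_a\lim_{r_a\to0}\left(\psi-\frac{m_a}{2r_a}\right).
\end{equation}
Here $M_a$ is the ADM mass of the asymptotic end inside hole $a$. It is held fixed in~\cite{ba02,tb04}, whereas~\cite{b00} fixes the irreducible mass of the apparent horizon. We will treat both.

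For a single hole we allow $\psi$ to approach a constant $\lambda$ at infinity. The substitution $\psi({\bf x})=\lambda\tilde\psi(\lambda^2{\bf x})$ restores $\lambda=1$, with bare mass $\lambda m$ and momentum $P/\lambda^2$. Hence there are two functions $H\ge1$ and $F\ge1$ of one variable such that
\begin{equation}\label{scal}
\psi\simeq\lambda+\frac{mH(\sigma)}{2r}\ \ (r\to\infty),\qquad
\psi\simeq\frac{m}{2r}+\lambda F(\sigma)\ \ (r\to0),\qquad
\sigma=\frac{5P^2}{4m^2\lambda^6}.
\end{equation}
For $\lambda=1$ we have $E=mH$ and $M=mF$.

The derivatives $\partial_m\psi$ and $\partial_\lambda\psi$ both solve the linearized equation away from the puncture. Green's identity therefore gives $\partial_m(mH)=\partial_\lambda(\lambda F)$, or
\begin{equation}\label{first}
H-2\sigma H'=F-6\sigma F'>0
\end{equation}
(compare the Smarr-type relation in~\cite{l04}). The sign follows from the maximum principle for $\partial_\lambda\psi$. It implies $d\ln p/d\ln\sigma>1/3$ for $p=P/M$, so that
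\begin{equation}\label{edef}
p=\frac{(4\sigma/5)^{1/2}}{F},\qquad e(p)=\frac{E}{M}=\frac HF
\end{equation}
defines $e$ for all $p\ge0$.

\subsection*{Bounds for arbitrary momenta}

We set $\lambda=1$ and $m=2$, so that $\sigma=5P^2/16$, and write
\[
t=1/r,\qquad \tau=\ln r,\qquad s=r/(1+r),\qquad \Pi=(3\cos^2\theta-1)/2 .
\]
Angular brackets denote averages over the unit sphere, and $\nabla_S$ is the gradient on it. Eq.~(\ref{ham}) becomes
\begin{equation}\label{teq}
\psi_{tt}+t^{-2}\nabla_S^2\psi=-3\sigma\left(1+\frac45\Pi\right)\psi^{-7}.
\end{equation}
The solution behaves as $1+Ht+O(t^2\ln t)$ for small $t$ and as $t+F+O(1/t)$ for large $t$, and these expansions may be differentiated once.

In the spirit of the model solution in~\cite{by80}, we first drop $\Pi$ and call the resulting solution $\phi(t)\ge1+t$. It has the first integral $\phi_t^2=1+\sigma\phi^{-6}$. The corresponding values of $H$ and $F$ are
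\begin{eqnarray}
H_0&=&(1+\sigma)^{1/2},\nonumber\\
F_0&=&1+\int_1^\infty\left[1-(1+\sigma\phi^{-6})^{-1/2}\right]d\phi
=1-\sum_{n=1}^\infty{2n\choose n}\frac{(-\sigma/4)^n}{6n-1},\label{F0}
\end{eqnarray}
where the series holds for $\sigma<1$. They also satisfy eq.~(\ref{first}).

To control the anisotropy, we multiply eq.~(\ref{teq}) by $2\psi_t$ and average:
\[
\frac{d}{dt}\left\langle\psi_t^2-\sigma\left(1+\frac45\Pi\right)\psi^{-6}\right\rangle
=\frac1{t^2}\frac{d}{dt}\left\langle|\nabla_S\psi|^2\right\rangle .
\]
Integrating over $t$, by parts on the right, we find
\begin{equation}\label{poh}
H^2=1+\sigma-2D,\qquad D=\int\left\langle|\nabla_Sz|^2\right\rangle d\tau,\qquad z=r(\psi-\phi).
\end{equation}
The function $z$ satisfies
\[
z_{\tau\tau}-z_\tau+\nabla_S^2z=-\frac{3\sigma}{r}
\left[\left(1+\frac45\Pi\right)(\psi^{-7}-\phi^{-7})+\frac45\Pi\,\phi^{-7}\right].
\]
We multiply by $-z$, average, and integrate over $\tau$. The left side becomes $D+\int\langle z_\tau^2\rangle d\tau+z(\infty)^2/2\ge D$. The first term on the right is not positive, because $z(\psi^{-7}-\phi^{-7})\le0$. For the second we use $\phi^{-7}/r\le s^6(1-s)$ and
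\[
|\langle z\Pi\rangle|=\frac16\,|\langle\nabla_Sz\cdot\nabla_S\Pi\rangle|
\le\left(\frac{\langle|\nabla_Sz|^2\rangle}{30}\right)^{1/2}.
\]
Since $\int s^{12}(1-s)^2d\tau=1/156$, the Cauchy-Schwarz inequality gives
\[
D\le\left(\frac{12\sigma}{5}\right)^2\frac{1}{30\cdot156}=\frac{2\sigma^2}{1625}.
\]
In particular, $-\sigma^2/800\le H-H_0\le0$.

Eq.~(\ref{first}) is linear, and can be solved for $F-F_0$:
\begin{equation}\label{FfromH}
F-F_0=\frac{H-H_0}{3}-\frac{\sigma^{1/6}}{9}\int_0^\sigma(H-H_0)\,\sigma'^{-7/6}d\sigma'.
\end{equation}
The homogeneous solution $\sigma^{1/6}$ is excluded by smoothness at $\sigma=0$. We conclude that, for all $\sigma\ge0$,
\begin{equation}\label{bounds}
-\frac{4\sigma^2}{1625}\le H^2-1-\sigma\le0,\qquad
-\frac{\sigma^2}{2400}\le F-F_0\le\frac{\sigma^2}{13200}.
\end{equation}

\subsection*{Small momenta}

The second-order solution is known~\cite{gkp02,dbp06}. In our variables it reads $\psi=1+1/r+P^2(u_0+u_2\Pi)+O(P^4)$, with
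\begin{eqnarray}
&&u_0=\frac{1-s^5}{32},\qquad u_2=\frac3{20}\left(\frac{X}{r^3}+r^2Y\right),\nonumber\\
&&X=\int_0^s\frac{s'^7\,ds'}{(1-s')^2},\qquad Y=\frac{(1-s)^4(1+4s+10s^2)}{60}.
\end{eqnarray}
We insert this in eq.~(\ref{masses}). At order $P^4$, only $u_2$ contributes to $H-H_0$, and it contributes $-(21/20)P^4\int_0^1s^6u_2\,ds$. Exchanging the order of integration in the term with $X$ gives
\[
\int_0^1s^6u_2\,ds=\frac1{2800}\int_0^1s^7(1-s)^2(3+19s+58s^2+130s^3)\,ds=\frac{103}{1008000}.
\]
To leading order, therefore, $H-H_0=-103\,\sigma^2/93750$, and eq.~(\ref{FfromH}) gives $F-F_0=(3/11)(H-H_0)$. From eq.~(\ref{F0}),
\[
H^2-\frac{4\sigma}5-F^2=\left(\frac{16}{275}-\frac{16}{11}\cdot\frac{103}{93750}\right)\sigma^2+O(\sigma^3).
\]
With $\sigma=5p^2/4+O(p^4)$ we obtain
\begin{equation}\label{cpunc}
e(p)=(1+p^2)^{1/2}+c\,p^4+O(p^6),\qquad
c=\frac1{22}-\frac{103}{82500}=\frac{3647}{82500}.
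\end{equation}
The excess, $c=0.044206\ldots$, cancels more than a third of the special-relativistic term $-p^4/8$.

\subsection*{The apparent horizon}

We now compare $M$ with the irreducible mass. By the horizon we mean the marginally trapped surface near the throat, which we write as $\ln r=h(\theta)$. With $x=\cos\theta$, its area is $64\pi{\cal A}$, where
\[
{\cal A}=\frac{M_{\rm irr}^2}{4}=\left\langle\frac{r^2\psi^4}{16}\,(1+h_\theta^2)^{1/2}\right\rangle .
\]
The outgoing expansion vanishes when the variation of the area balances $r^3A_{ij}\hat n^i\hat n^j$, where $\hat n^i$ is the flat unit normal:
\begin{equation}\label{mots}
\frac{\delta{\cal A}}{\delta h}=-3\beta P\,\exp(h)\,
\frac{x+h_\theta\sin\theta-xh_\theta^2/2}{1+h_\theta^2},\qquad\beta=\frac1{16}.
\end{equation}
At $P=0$ the linearization about $h=0$ is ${\cal L}=1-\nabla_S^2$, which is invertible. By the implicit function theorem, all data close to Schwarzschild near the throat have a unique such surface, and it depends smoothly on the data. For the single hole, ${\cal A}$ is even in $P$ by reflection.

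Let $u_4(r)$ be the angular average of the $P^4$ term in $\psi$, and let $\omega=(1+r)^3(u_0+u_2\Pi)/4r$. Primes will denote $\tau$ derivatives, and all coefficients are evaluated at $r=1$. Then
\begin{eqnarray*}
{\cal A}&=&1+\frac12\langle h{\cal L}h\rangle+Q[h]
+P^2\left\langle\omega+\omega'h+\frac12(\omega''h^2+\omega h_\theta^2)\right\rangle\\
&&+\,P^4\left\langle2u_4+\frac32(u_0+u_2\Pi)^2\right\rangle+O(P^5),
\end{eqnarray*}
where $Q[h]=\langle5h^4/48+h^2h_\theta^2/4-h_\theta^4/8\rangle$. The values that enter are
\[
\gamma=X|_{r=1}=\frac{9319}{1920}-7\ln2,\qquad y=Y|_{r=1}=\frac{11}{1920},\qquad
k=u_2(1)=\frac3{20}(\gamma+y),
\]
\[
\omega=\frac{31}{512}+2k\Pi,\qquad
\omega'=\frac{13}{512}+\frac34(y-\gamma)\Pi,\qquad
\omega''=\frac{47}{1024}+\left(14k-\frac3{256}\right)\Pi .
\]

We expand $h=Ph_1+P^2h_2+P^3h_3+\ldots$ The first two orders of eq.~(\ref{mots}) give
\[
h_1=-\beta x,\qquad
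{\cal L}h_2=-\omega'-3\beta^2(1-2x^2)=-\frac{15}{512}-\left[\frac34(y-\gamma)-\frac1{64}\right]\Pi .
\]
The function $h_3$ enters the area only through $\langle h_1{\cal L}h_3\rangle$. We multiply the third order of eq.~(\ref{mots}) by $h_1$, average, and integrate by parts:
\[
\langle h_1{\cal L}h_3\rangle=-4Q[h_1]-2T+3\beta^2\langle(1-2x^2)h_2\rangle-\frac7{10}\beta^4 .
\]
Here $Q[h_1]=-\beta^4/80$, and
\[
T=\frac12\langle\omega''h_1^2+\omega h_{1\theta}^2\rangle=\frac{277}{2621440}+\frac k{320}.
\]
It follows that ${\cal A}=1+P^2/16+{\cal A}_4P^4+O(P^6)$, with
\begin{eqnarray*}
{\cal A}_4&=&2u_4(1)+\frac32\left(\frac{31}{1024}\right)^2+\frac3{10}k^2-T-\frac{53}{80}\beta^4\\
&&-\,\frac12\left(\frac{15}{512}\right)^2-\frac1{70}\left[\frac34(y-\gamma)-\frac1{64}\right]^2 .
\end{eqnarray*}
The second line is $-\langle h_2{\cal L}h_2\rangle/2$.

For the puncture mass we have
\[
M^2/4=1+P^2/16+\left[2u_4(0)+1/1024\right]P^4+O(P^6),
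\]
so we need only the difference of the two values of $u_4$. Integrating its radial equation gives
\begin{eqnarray*}
u_4(1)-u_4(0)&=&7\int_0^{1/2}s^5(1-2s)\left(\frac{15}{16}u_0+\frac3{20}u_2\right)ds\\
&=&\frac{3485}{46137344}+\frac{57\,\gamma}{256000}-\frac{301}{2703360000}.
\end{eqnarray*}
Collecting terms, we find $M_{\rm irr}=M\,[1-(c_{\rm irr}-c)\,p^4+O(p^6)]$, where
\begin{equation}\label{cirr}
c_{\rm irr}=c+\frac{5197}{2956800000}+\frac{423}{280000}\,\gamma+\frac9{875}\,\gamma^2=0.044210\ldots
\end{equation}
Eq.~(\ref{cpunc}) therefore also holds in terms of the irreducible mass, with $c$ replaced by $c_{\rm irr}$. The two constants differ by only $4.2\times10^{-6}$.

\section*{The ISCO in binary black holes}

\subsection*{The energy of a binary}

We place two holes at separation $d$, with opposite momenta of magnitude $P$ orthogonal to the line joining them, so that $J=Pd$. We assume
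\[
P\le K\min m_a,\qquad d\ge2\bar m,\qquad\bar m=m_1+m_2 ,
\]
for some fixed $K$. The constants implied by $\lesssim$ and $O$ in this subsection depend only on $K$. The errors will be of size
\begin{equation}
\rho=\frac{P^2\bar m\,\ell}{d^2},\qquad\ell=\ln\frac d{\min m_a}.
\end{equation}

Each hole mainly sees its companion as a constant shift of $\psi$. We therefore choose $\lambda_1,\lambda_2\ge1$ such that
\begin{equation}\label{lam}
\lambda_a=1+\frac{\alpha_b}{2d},\qquad\alpha_a=m_aH(\sigma_a),\qquad
\sigma_a=\frac{5P^2}{4m_a^2\lambda_a^6},
\end{equation}
where $b$ labels the other hole. A solution exists by Brouwer's theorem, since $H$ is bounded on the relevant range. Let $\psi_a=\lambda_a+m_a/2r_a+v_a$ be the single-hole solutions of eq.~(\ref{scal}), and set
\[
\Psi=1+\sum_a\left(\frac{m_a}{2r_a}+v_a\right),\qquad g=\sum_a\frac{m_a}{r_a+m_a}.
\]

The source of $v_a$ is $\lesssim P^2(r_a+m_a)^{-4}$. Its Newtonian integral shows that $v_a\lesssim m_a/(r_a+m_a)$, that $|\nabla v_a|\lesssim m_a/r_a^2$ for $r_a\ge m_a$, and that
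\[
v_a({\bf C}_b)=\frac{\alpha_a-m_a}{2d}+O\left(\frac{P^2\ell}{d^2}\right).
\]
By eq.~(\ref{lam}), then,
\begin{equation}\label{diff}
|\Psi-\psi_a|\lesssim\left\{\begin{array}{ll}
(\bar m\,r_a+P^2\ell)/d^2,& r_a\le d/2,\\[1mm]
\bar m/d+\bar m/r_b,& r_a\ge d/2 .\end{array}\right.
\end{equation}

The remainder $w=\psi-\Psi$ satisfies $-\nabla^2w+Vw=f$, where
\[
0\le V=\frac{A^2}{8}\,\frac{\Psi^{-7}-\psi^{-7}}{\psi-\Psi}\lesssim\sum_a\frac{P^2}{(r_a+m_a)^4},
\]
\[
f=f_s+f_\times,\qquad f_s=\frac18\sum_aA_a^2\,(\Psi^{-7}-\psi_a^{-7}),\qquad
f_\times=\frac14A_1^{ij}A_2^{ij}\,\Psi^{-7}.
\]
Both $\Psi$ and $\psi_a$ exceed $1+m_a/2r_a$, so term $a$ of $f_s$ is $\lesssim P^2(r_a+m_a)^{-4}|\Psi-\psi_a|$. It is also $\lesssim P^2/r_a^4$, which we use near the other puncture. Moreover, $|f_\times|\lesssim P^2\Psi^{-7}/r_1^2r_2^2$. With eq.~(\ref{diff}) these bounds give
\begin{equation}\label{est}
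\int|f_s|\lesssim\rho,\qquad\int\frac{P^2g}{r_1^2r_2^2}\lesssim\rho,\qquad
|f|\lesssim\frac\rho{m_a^3}\ \ \mbox{for }r_a\le m_a .
\end{equation}

Let ${\cal G}$ be the Green operator of $-\nabla^2$. Since $V\ge0$, the maximum principle gives $|w|\le{\cal G}|f|$. We also have ${\cal G}V\lesssim g\le2$. Hence
\begin{equation}\label{west}
\int V|w|\le\int|f|\,{\cal G}V\lesssim\rho,\qquad
|w|\lesssim\frac\rho{m_a}\ \ \mbox{for }r_a\le\frac34m_a .
\end{equation}
For the second bound we split the Green integral at $r_a=m_a$. Inside we use the pointwise bound on $f$, and outside the kernel is $\lesssim g/m_a$.

From eq.~(\ref{masses}), $E-\alpha_1-\alpha_2=(2\pi)^{-1}\int(f-Vw)$. Since $1-\Psi^{-7}\lesssim g$, this equals $(8\pi)^{-1}\int A_1^{ij}A_2^{ij}+O(\rho)$. The integral is elementary. The tensor $A_2^{ij}$ is the trace-free part of $\partial^iW^j+\partial^jW^i$, where
\[
{\bf W}=-\frac{7{\bf P}_2+{\bf n}({\bf n}\cdot{\bf P}_2)}{4r_2},
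\]
while $\partial_jA_1^{ij}=8\pi P_1^i\,\delta({\bf x}-{\bf C}_1)$. Integration by parts gives $-16\pi\,{\bf P}_1\cdot{\bf W}({\bf C}_1)=-28\pi P^2/d$.

Eqs.~(\ref{diff}) and~(\ref{west}) at the punctures give
\begin{equation}\label{Ma}
M_a=m_a\lambda_aF(\sigma_a)+O(\rho).
\end{equation}
We can now eliminate the bare masses with eq.~(\ref{edef}), and arrive at
\begin{eqnarray}
E&=&\alpha_1+\alpha_2-\frac{7P^2}{2d}+O(\rho),\nonumber\\
\alpha_a&=&\frac{M_a}{\lambda_a}\;e\!\left(\frac P{\lambda_a^2M_a}\right)+O(\rho),\qquad
\lambda_a=1+\frac{\alpha_b}{2d}.\label{binary}
\end{eqnarray}
This holds for all mass ratios, and it does not require slow motion.

In the following we prescribe $M_1$, $M_2$ and $J$, and consider all data with bare masses in the box $M_a/2\le m_a\le3M_a/2$. A {\em stable circular orbit} is a minimum of $E$ over these data, with $d$ in a closed interval, that is attained in the interior of the interval. Our estimates apply to all these data, so we do not need the bare masses to be unique. We write $M=M_1+M_2$, $\mu=M_1M_2/M$, $\nu=\mu/M$, $j=J/\mu M$ and $E_b=E-M$.

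\subsection*{The post-Newtonian limit}

We fix the masses, let $j\to\infty$, and take $j^2/2\le\hat d\le2j^2$, where $\hat d=d/M$. Then $P=O(j^{-1})$ and $\rho=O(j^{-6}\ln j)$. By eq.~(\ref{Ma}) each mass equals the bare mass up to a factor $1+o(1)$, throughout the box. Data with the prescribed masses therefore exist for every $d$, by the Poincar\'e-Miranda theorem.\footnote{This is the intermediate value theorem for a box. If component $a$ of a continuous map has opposite signs on the two faces normal to axis $a$, for each $a$, then the map has a zero.}

Iterating eq.~(\ref{binary}) twice, with $e$ from eq.~(\ref{cpunc}), gives
\begin{eqnarray*}
\alpha_1&=&M_1+\frac{P^2}{2M_1}-\frac{M_1M_2}{2d}+\left(c-\frac18\right)\frac{P^4}{M_1^3}\\
&&-\,\frac{P^2}{4d}\left(\frac{5M_2}{M_1}+\frac{M_1}{M_2}\right)+\frac{M_1M_2M}{4d^2}+O(j^{-6}\ln j),
\end{eqnarray*}
and similarly for $\alpha_2$. To the same accuracy,
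\begin{equation}\label{H1PN}
\frac{E_b}\mu=\frac{j^2}{2\hat d^2}-\frac1{\hat d}
+\left(c-\frac18\right)(1-3\nu)\frac{j^4}{\hat d^4}
-\frac{(3+\nu)j^2}{2\hat d^3}+\frac1{2\hat d^2}.
\end{equation}
For $c=0$ this is the 1PN ADM Hamiltonian of general relativity at zero radial momentum~\cite{djs99}. The Newtonian part has a nondegenerate minimum at $\hat d=j^2$. Hence there is a stable circular orbit, and its energy is
\begin{equation}\label{main}
\frac{E_b}\mu=-\frac1{2j^2}-\left[\frac{9+\nu}8-c\,(1-3\nu)\right]\frac1{j^4}+O(j^{-6}\ln j).
\end{equation}
General relativity gives $(9+\nu)/8$ for the bracket~\cite{djs99}. The relation between $E_b$ and $j$ is gauge invariant, and $1-3\nu\ge1/4$. The two sequences therefore differ at 1PN order for every mass ratio.

The same is true at fixed horizon areas. On a shell around $r_a=m_a/2$, eqs.~(\ref{diff}) and~(\ref{west}) and Taylor's theorem give
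\[
\psi-\psi_a={\bf q}\cdot({\bf x}-{\bf C}_a)+O(j^{-6}\ln j),\qquad A-A_a=O(j^{-5}),
\]
with a constant vector ${\bf q}=O(j^{-4})$. These bounds also hold for derivatives, by interior elliptic estimates for $w$. The horizon area is a smooth functional of the data, and $(\psi_a,A_a)$ lies within $O(j^{-1})$ of the Schwarzschild data. Up to $O(j^{-5})$, we may therefore use the first variation of the area at Schwarzschild.

There the horizon is a round minimal sphere, so the first variation is proportional to $\langle\psi-\psi_a\rangle$, and ${\bf q}$ averages out. The irreducible mass is thus that of the single hole up to $O(j^{-5})$, namely
\[
M_a^{\rm irr}=M_a-(c_{\rm irr}-c)\,P^4/M_a^3+O(j^{-5}).
\]
In terms of irreducible masses, eq.~(\ref{main}) holds with $c_{\rm irr}$ in place of $c$ and with remainder $O(j^{-5})$.

\subsection*{The test-mass limit}

We now fix $M_1$ and $j$ and let $M_2\to0$, with $d\ge4M_1$ bounded and $P\le M_2$. Then $\rho=O(M_2^2\ln M_2)$. In the box we have $\sigma_2\le5$ and $\lambda_2\le19/16+o(1)$. Eq.~(\ref{bounds}) and $F_0\le1+\sigma/10$ then give $1\le\lambda_2F(\sigma_2)<1.8$, while $\lambda_1F(\sigma_1)\to1$. Data with the prescribed puncture masses again exist by the Poincar\'e-Miranda theorem.

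In eq.~(\ref{binary}) we have $\alpha_1=M_1(1-\alpha_2/2d)+o(M_2)$ and $\lambda_2\to1+M_1/2d$. Therefore, uniformly in $d$,
\begin{equation}\label{test}
\frac{E-M_1}{M_2}\;\longrightarrow\;
\frac{1-M_1/2d}{1+M_1/2d}\;e\!\left(\frac{jM_1}R\right),\qquad
R=d\left(1+\frac{M_1}{2d}\right)^2 .
\end{equation}
This is exactly the model potential~(\ref{model}), with $e$ given by eq.~(\ref{edef}).

The momenta near the ISCO are too large for the expansion~(\ref{cpunc}), but the bounds~(\ref{bounds}) still apply. We set $j=3.4$, so that
\[
{\cal V}^2=\frac{H^2}{F^2}\left(1-\frac{20}{17}\frac{(\sigma/5)^{1/2}}F\right),
\]
and evaluate this at two points. At both it increases with $H$ and decreases with $F$. The series~(\ref{F0}) alternates with decreasing terms, so its partial sums with nine and ten terms enclose $F_0$. Eq.~(\ref{bounds}) then gives
\[
\begin{array}{llll}
\sigma=5/16:\ & H^2\le1.3125,\ & 1.02834\le F\le1.02840,\ & {\cal V}^2<0.8862,\\[1mm]
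\sigma=49/80:\ & H^2\ge1.61157,\ & 1.05134\le F\le1.05156,\ & {\cal V}^2>0.8867 .
\end{array}
\]
The second point has the smaller separation. There $R=jM_1/p>5.1\,M_1$, so that $d>4M_1$ and $P<M_2$, as required. Also, ${\cal V}\to1$ at large $R$.

The first point thus lies below both an inner and an outer point of the potential. By uniform convergence, this remains true of $E$ for all sufficiently small mass ratios. All these binaries have a stable circular orbit at $j=3.4$, with $E_b/\mu<-0.058$. The smallest angular momentum of a stable orbit therefore satisfies
\begin{equation}\label{isco}
j_{\rm ISCO}\le3.4<\sqrt{12}=3.464\ldots
\end{equation}
A test particle in the Schwarzschild geometry has no circular orbit with this angular momentum, and no stable one with $E_b/\mu$ below $-0.0572$.

We can also estimate the location of the ISCO by using $H_0$ and $F_0$ in eq.~(\ref{circ}). This gives $j=3.377$, $3.368$, $3.368$ and $3.387$ at $\sigma=0.4$, $0.45$, $0.5$ and $0.6$. The minimum is $j\approx3.37$, with $M\Omega\approx0.075$, about 11\% above the Schwarzschild frequency. Unlike eq.~(\ref{isco}), these values are estimates, since we have not bounded the derivatives of $H-H_0$.

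\subsection*{A corrected mass}

Both errors arise because the fixed mass leaves out the excess energy, which grows as the orbit shrinks. This suggests including it. Given the bare mass, puncture mass and momentum of one hole in a binary, we define $\Lambda_a$ and $M_a^*$ by
\begin{eqnarray}
&&\Lambda_aF(\bar\sigma_a)=\frac{M_a}{m_a},\qquad\bar\sigma_a=\frac{5P^2}{4m_a^2\Lambda_a^6},\nonumber\\
&&M_a^*=\Lambda_am_a\left[H(\bar\sigma_a)^2-\frac45\bar\sigma_a\right]^{1/2}.\label{mstar}
\end{eqnarray}
For small momenta this is $M_a^*=M_a\,[1+c\,(Pm_a^2/M_a^3)^4+O(P^6)]$.

By eq.~(\ref{first}), the left side of the first equation has a positive derivative in $\Lambda_a$. In both of our limits $\rho/m_a\to0$, so eq.~(\ref{Ma}) shows that there is a unique solution, and that $\Lambda_a=\lambda_a+O(\rho/m_a)$. For $\sigma\le5$ the square bracket lies between 1 and 2, by eq.~(\ref{bounds}). Hence data with prescribed $M_a^*$ exist by the same argument as before. Comparing with eq.~(\ref{lam}), we find
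\[
\lambda_a\alpha_a=\left(M_a^{*2}+P^2/\lambda_a^4\right)^{1/2}+O(\rho).
\]

In terms of $M_a^*$, eq.~(\ref{binary}) therefore holds with $e=(1+p^2)^{1/2}$. At fixed $M_a^*$, eq.~(\ref{main}) holds with $c=0$, and agrees with general relativity at 1PN order for all mass ratios. Eq.~(\ref{test}) becomes the exact Schwarzschild potential, with its ISCO at $R=6M_1$. The correction needs only the two single-hole functions $H$ and $F$, and no further elliptic equation for the binary.

\subsection*{Comparison}

Eq.~(\ref{binary}) closely resembles the ``skeleton'' Hamiltonian of Faye, Jaranowski and Sch\"afer~\cite{fjs04}. They use point sources and a truncated constraint, obtain $(1+p^2)^{1/2}$ in place of $e$, and leave open how their masses relate to those of Bowen-York holes. Eq.~(\ref{mstar}) supplies such a relation, to the accuracy $\rho$. An expansion of the energy in $1/d$ at large momentum was recently fitted numerically in~\cite{zps26}.

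For point masses, conformal flatness first affects the energy at 2PN order~\cite{djs00,fjs04}, and this is the estimate used in~\cite{b01}. Eq.~(\ref{main}) shows that this counting fails for puncture black holes. The excess energy resides in the strong field of each hole, which a point-mass calculation does not resolve.

Tichy and Br\"ugmann~\cite{tb04} found that the puncture and horizon masses agree along their sequence to within numerical error. Eq.~(\ref{cirr}) accounts for this at fourth order in the momentum. It also shows that switching between these two masses cannot remove the 1PN discrepancy.

For equal masses near the ISCO, $\rho$ is not small, and we can only estimate the size of the effect. At $d=2.25\,M$ and $j=2.95$~\cite{b00}, eq.~(\ref{binary}) suggests $\lambda_a\approx1.11$ and $p\approx0.53$, and a total excess energy of roughly $0.01\,\mu$. This is comparable to the difference between the numerical binding energy $-0.092\,\mu$~\cite{b00} and the 3PN value $-0.077\,\mu$~\cite{b02}. We do not claim that it explains the entire difference.

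\section*{Summary}

Turning points of Bowen-York puncture data do not trace the circular orbits of general relativity, as conjectured in~\cite{b01}. The binding energies differ at 1PN order for every mass ratio, by the amount given in eqs.~(\ref{cpunc}), (\ref{cirr}) and~(\ref{main}), whether puncture masses or horizon areas are held fixed. At fixed puncture masses, stable orbits extend below the Schwarzschild ISCO in the test-mass limit. The cause is the excess energy identified numerically in~\cite{cy90,p03}, and holding the mass~(\ref{mstar}) fixed removes both errors.

Several questions remain open. We have proved the bound~(\ref{isco}) only for puncture masses, since at fixed area it would require control of the horizon at finite momentum. The corrected sequences may still differ from general relativity at 2PN order for comparable masses, and their ISCO has yet to be computed. Finally, we have not treated inversion-symmetric or thin-sandwich data. Boosted thin-sandwich holes also carry an excess energy of fourth order in the velocity~\cite{cp04}, so it would be interesting to know whether they share the 1PN error found here.

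\end{document}
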